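\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{On closures of subschemes of formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\DeclareMathOperator{\Spec}{Spec}
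\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\begin{abstract}
We determine all locally Noetherian formal schemes in which every subscheme is an open subscheme of a closed subscheme. We also compute the dimension of every fiber of the ring map attached to an affine open subscheme. No base field or excellence hypothesis is needed. Finally we relate the existence of closures to first integrals of foliations.
\end{abstract}

\maketitle

\section*{Introduction}

A subscheme of a Noetherian scheme is open in its closure, but this fails for formal schemes. Let us call a subscheme of a formal scheme \emph{pathological} if it is not an open subscheme of any closed subscheme. The purpose of this paper is to decide exactly which formal schemes have pathological subschemes, and how much larger than a subscheme its closure can be.

Following an observation of Conrad, Heinzer gave the first example, in $\Spf k[x,y,z][[t]]$ \cite{AJL}. Heinzer, Rotthaus and Wiegand \cite[Question 4.8]{HRW1} asked whether two polynomial variables suffice. Yasuda \cite[Th.\ 2.7]{Y1} constructed an explicit nonzero $f\in\CC[x^\pm,y][[t]]$ with $(f)\cap\CC[x,y][[t]]=(0)$. With one polynomial variable there is no such element \cite[Prop.\ 2.6]{HRW1}, \cite[Prop.\ 2.8]{Y1}. The strongest result known to us is due to Dumitrescu \cite{D}, who used the analytically independent series of Abhyankar and Moh \cite{AM}. If $D$ is a Noetherian domain containing a field and $a\in D$ is a nonzero nonunit, then the generic fiber of $D[[t]]\to D[1/a][[t]]$ has dimension at least $\dim D/aD$. He also showed that this fiber is a point for every one-dimensional domain $D$. All these results concern power series rings.

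Our main result is a complete classification (Theorem \ref{thm-classification}). A locally Noetherian formal scheme has no pathological subscheme if and only if it is covered by affine open subschemes $\Spf A$ with the following property. For each prime ideal $P\subseteq A$, either $\Spf A/P$ is an ordinary scheme, or it is a single point, or
\begin{enumerate}
\item[(a)] $\dim A/P=2$,
\item[(b)] every nonzero complete localization $(A/P)_{\{f\}}$ is a domain, and
\item[(c)] the ideal $PA_P$ is principal.
\end{enumerate}
Conditions (b) and (c) account for pathological subschemes in dimension two, below the dimension of the examples above. The necessity of (a) comes from a single explicit series, $y+\sum_n x^{-n^2}t^n$, which plays the role of Yasuda's $f$ over an arbitrary Noetherian adic domain (Theorem \ref{thm-explicit}).

For any affine open subscheme $\Spf B\subseteq\Spf A$, we also compute the dimensions of all fibers of $\Spec B\to\Spec A$ (Corollary \ref{cor-fiber}). In particular, for every Noetherian domain $D$ and nonzero nonunit $a$, the generic fiber of $D[[t_1,\dots,t_n]]\to D[1/a][[t_1,\dots,t_n]]$ has dimension exactly $\dim D/aD+n-1$. Thus Dumitrescu's bound is an equality, and it holds without a field.

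Yasuda also obtained pathological subschemes from foliations without formal separatrices \cite[\S 3]{Y1}, \cite{Y2}. We show that for a foliation with finitely many formal separatrices, none containing the base curve, his subscheme is pathological exactly when there is no nonconstant formal first integral (Theorem \ref{thm-foliation}).

\subsection*{Conventions}

All rings are commutative and Noetherian, and all formal schemes are locally Noetherian in the sense of \cite{EGA}. An \emph{adic ring} $A$ is complete and separated for the powers of an ideal of definition, always denoted by $I$. A \emph{subscheme} is a closed subscheme of an open subscheme. For a prime ideal $\fp$ of a ring $R$, we write $\kappa(\fp)$ for the residue field and $\widehat{R_\fp}$ for the completion of the local ring $R_\fp$. The dimension of a formal scheme is the supremum of the dimensions of its local rings.

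\section{Preliminaries}

In this section, we collect standard facts and prove two elementary lemmas.

\subsection{Commutative algebra}

We freely use the going-down theorem for flat maps, the Artin--Rees lemma, Krull's intersection theorem, and the following facts.
\begin{enumerate}
\item A complete local domain is catenary and excellent. Its normalization $\tilde R$ is finite over it and local, and $\widehat{\tilde R_\fP}$ is a domain for every prime $\fP$ \cite[IV, 7.8.3]{EGA}.
\item A local domain that is not a field is dominated by a discrete valuation ring of its fraction field \cite[II, 7.1.7]{EGA}.
\item If $A$ is adic, $T$ is an $I$-adically separated $A$-algebra and $A\to T/IT$ is surjective, then $A\to T$ is surjective \cite[Th.\ 8.4]{M}.
\item (Chevalley \cite[Lem.\ 7]{C}.) If a descending chain of ideals in a complete local ring $(S,\fn)$ has zero intersection, then every $\fn^i$ contains a member of the chain.
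\end{enumerate}

\subsection{Affine open subschemes}

Let $\Spf B$ be an affine open subscheme of $\Spf A$, for instance the one given by the complete localization $B=A_{\{f\}}=\varprojlim (A/I^n)_f$. Then $B$ is flat over $A$, and each $\Spec B/I^nB\to\Spec A/I^n$ is an open immersion. The points of $\Spf A$ are the open prime ideals, and they include all maximal ideals. If $\fp\subseteq A$ is a point lying in $\Spf B$, then $\fp B$ is prime and $\widehat{A_\fp}=\widehat{B_{\fp B}}$. The closed subschemes of $\Spf A$ are the $\Spf A/K$ for ideals $K$, and $\Spf A/K\cap\Spf B=\Spf B/KB$ (see \cite[I, \S 10]{EGA}).

For an ideal $J\subseteq B$, the smallest closed subscheme of $\Spf A$ containing $\Spf B/J$ is $\Spf A/(J\cap A)$. We call it the \emph{closure} of $\Spf B/J$.

\begin{lem}\label{lem-criterion}
Let $J\subseteq B$ be an ideal and $K:=J\cap A$. If $\Spf B/J$ is not pathological in $\Spf A$, then $JB_Q=KB_Q$ for every prime ideal $Q\supseteq J$.
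\end{lem}

\begin{proof}
Suppose that $\Spf B/J$ is open in $\Spf A/K'$. Then $K'\subseteq K$. Take a maximal ideal $\fn\supseteq Q$. The two subschemes have the same complete local ring at $\fn$, so $K'\widehat{B_\fn}=J\widehat{B_\fn}$. Hence $K'B_\fn=JB_\fn$, and the assertion follows from $K'B\subseteq KB\subseteq J$.
\end{proof}

\begin{defn}
A point of $\Spf B$ is \emph{escaping} if its closure in the space $\Spf A$ is not contained in $\Spf B$.
\end{defn}

\begin{lem}\label{lem-no-escape}
Let $Q\subseteq B$ be a prime ideal and $P:=Q\cap A$. If $\Spf B/Q$ contains no escaping point, then $Q=PB$.
\end{lem}

\begin{proof}
The underlying set $W$ of $\Spf B/Q$ has finitely many irreducible components, so it is closed in $\Spf A$. Hence the immersion $\Spec B/(Q+IB)\to\Spec A/I$ is closed. It follows that $A\to B/Q$ is surjective, that is, $A/P\cong B/Q$. The underlying set of $\Spf A/P$ is then $W$, which lies in $\Spf B$. Therefore $A/P\cong B/PB$ as well, and $Q=PB$.
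\end{proof}

\section{An explicit pathological subscheme}

In this section, we show that one series gives pathological subschemes in any characteristic, equal or mixed.

\subsection{A divergent series}

Let $R$ be a domain, $\fp$ a prime ideal and $0\ne t\in\fp$. Let $x\in R$ be a nonzero nonunit modulo $\fp$. Put
\[
\phi:=\sum_{n\ge1}x^{-n^2}t^n\in\widehat{R_\fp}.
\]
The next two lemmas are in the spirit of Eisenstein's theorem on the denominators of algebraic power series.

\begin{lem}\label{lem-irrational}
We have $\phi\notin R_\fp$.
\end{lem}

\begin{proof}
Suppose that $\phi\in R_\fp$. For $n\ge1$, put $h_n:=\sum_{j\ge n}x^{-j^2}t^{j-n}$. Then
\[
th_1=\phi,\qquad th_{n+1}=h_n-x^{-n^2}.
\]
Since $t$ is a nonzerodivisor in $\widehat{R_\fp}$ and $t\widehat{R_\fp}\cap R_\fp=tR_\fp$, all $h_n$ lie in $R_\fp$.

Take a discrete valuation $v$ of $\kappa(\fp)$ that is non-negative on $R/\fp$ and has $v(x)>0$. We regard $v$ as a function on $R_\fp$. Choose $\delta\in R\setminus\fp$ with $\delta h_1\in R$ and $\delta(tR_\fp\cap R)\subseteq tR$. Choose $N>0$ with $v(x^N/\delta)\ge0$, and put $R':=R[x^N/\delta]$. Then $v\ge0$ on $R'$, and $R'\subseteq R_\delta\subseteq R'[1/x]$.

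The $R'$-module $M:=\{h\in R_\fp\mid th\in R'\}$ is isomorphic to an ideal of $R'$, hence finitely generated. By the choice of $\delta$, it lies in $R_\delta$. So there is $c>0$ with $x^cM\subseteq R'$ and $x^ch_1\in R'$.

Assume that $x^{cn}h_n\in R'$. As $h_n\equiv x^{-n^2}$ modulo $\fp R_\fp$, applying $v$ gives $n^2\le cn$. Hence $tx^{cn}h_{n+1}=x^{cn}h_n-x^{cn-n^2}\in R'$, and so $x^{c(n+1)}h_{n+1}\in R'$. By induction, $n^2\le cn$ for all $n$, which is absurd.
\end{proof}

\begin{lem}\label{lem-branch}
For every $y\in R$, no minimal prime of $\widehat{R_\fp}$ contains $y+\phi$.
\end{lem}

\begin{proof}
Suppose that one does. Take a maximal ideal $\fm\supseteq\fp+xR$, put $R^*:=\widehat{R_\fm}$, and take a prime $\fP\subseteq R^*$ over $\fp$. The map $\widehat{R_\fp}\to\widehat{R^*_\fP}$ is faithfully flat \cite[Th.\ 22.4]{M}. Hence $y+\phi$ lies in a minimal prime $\fQ$ of $\widehat{R^*_\fP}$. Then $\fq:=\fQ\cap R^*$ is a minimal prime of $R^*$, we have $\fq\cap R=(0)$, and $y+\phi$ is a zerodivisor in $\widehat{(R^*/\fq)_\fP}$.

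Let $\tilde R$ be the normalization of $R^*/\fq$, and $\fP_1,\dots,\fP_r$ its primes over $\fP/\fq$. The ring $\widehat{(R^*/\fq)_\fP}$ embeds in the product of the domains $\widehat{\tilde R_{\fP_j}}$. Therefore $\phi=-y$ in one of them. But $0\ne t\in\fP_j$, and $x$ lies in the maximal ideal of $\tilde R$ and not in $\fP_j$. This contradicts Lemma \ref{lem-irrational} for $(\tilde R,\fP_j)$.
\end{proof}

\subsection{The example}

\begin{thm}\label{thm-explicit}
Let $A$ be an adic domain and $\fp$ a point of $\Spf A$. Let $x\in A$ be a nonzero nonunit modulo $\fp$. Let $t\in I$ and $y\in\fp$ be such that $(y,t)A_\fp$ has height two. Put
\[
\theta:=y+x^{-1}t+x^{-4}t^2+x^{-9}t^3+\cdots\in A_{\{x\}}.
\]
Then $\theta A_{\{x\}}\cap A=(0)$, and $\Spf A_{\{x\}}/(\theta)$ is a pathological subscheme of $\Spf A$. Such $x,y,t$ exist whenever $I\ne(0)$ and $\fp$ is a non-closed point of height at least two.
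\end{thm}

\begin{proof}
Put $B:=A_{\{x\}}$ and $C:=\widehat{A_\fp}$. We have $\theta\in\fp B$. Let $\fQ\subseteq C$ be a prime minimal over $\theta C$, so that $\hgt\fQ\le1$. The ideal $(\theta,t)C=(y,t)C$ has height two, hence $t\notin\fQ$. Put $P:=\fQ\cap A$.

Suppose that $P\ne(0)$. A prime strictly contained in $\fQ$ is minimal in $C$, and so contracts to zero in $A$. Hence $\fQ$ is minimal over $PC$. Thus $\theta$ lies in a minimal prime of $C/PC=\widehat{(A/P)_\fp}$, contrary to Lemma \ref{lem-branch} for $A/P$. Therefore $\theta B\cap A\subseteq P=(0)$.

Since $(\theta,t)C$ has height two, $\theta B_{\fp B}\ne(0)$. By Lemma \ref{lem-criterion}, the subscheme is pathological.

For the last assertion, take any $0\ne t\in I$, any $y\in\fp$ outside the minimal primes over $tA$, and any $x\in\fm\setminus\fp$ for a maximal ideal $\fm\supsetneq\fp$.
\end{proof}

\begin{expl}
The theorem applies with $\fp=(y,t)$ to $k[x,y][[t]]$ and $k[x][[y,t]]$ for any field $k$, to $\ZZ[y][[t]]$ with $x=2$, and to the $p$-adic completion of $\ZZ[x,y]$ with $t=p$.
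\end{expl}

\section{Subschemes with a given closure}

In this section, we show that a subscheme can be cut down, without changing its closure, until it is one-dimensional at a prescribed escaping point. This determines the dimensions of the fibers of $\Spec B\to\Spec A$.

\subsection{Lacunary series}

As in Liouville's construction of transcendental numbers, we use a series with large gaps.

\begin{lem}\label{lem-lacunary}
Let $(S,\fn)$ be a complete local domain and $R\subseteq S$ a Noetherian local subring. Let $\epsilon$ be an element of the maximal ideal of $R$ that is a unit of $S$. Let $y,t\in\fn$ satisfy $\dim S/(y,t)\le\dim S-2$. Then there exist integers $a_i\ge0$ and $1=b_1<b_2<\cdots$ such that
\[
\theta:=y+\sum_{i\ge1}\epsilon^{-a_i}t^{b_i}
\]
satisfies $\theta S\cap R=(0)$.
\end{lem}

\begin{proof}
Put $\theta_i:=y+\sum_{j\le i}\epsilon^{-a_j}t^{b_j}$ and $\theta_0:=y$. Given $\theta_{i-1}$ and $b_i$, we will choose $b_{i+1}$ and then $a_i$ so that
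\begin{equation}\label{eq-step}
R\cap(\theta_iS+\fn^{b_{i+1}})\subseteq\epsilon^iR+\fn^i .
\end{equation}
This suffices. Indeed $\theta\equiv\theta_i$ modulo $\fn^{b_{i+1}}$, so any $r\in\theta S\cap R$ lies in $\epsilon^iR+(\fn^j\cap R)$ for all $i\ge j$. Krull's theorem in $R$ gives $r\in\fn^j$ for all $j$, and so $r=0$.

Write $b:=b_i$, and note that $b\ge i$. Put $z:=\theta_{i-1}/t^b$, an element of the fraction field of $S$. Since $(\theta_{i-1},t)=(y,t)$, the hypothesis on dimensions gives a prime $\fq\subseteq S$ containing $\theta_{i-1}$ but not $t$. The map $S\to S/\fq$ extends to $S[z]$ by $z\mapsto0$. Hence $\fN:=(\fn,z)S[z]$ is a proper ideal of the domain $S[z]$, and $\bigcap_L\fN^L=(0)$. By Chevalley's lemma, there is $L>b$ with $\fN^L\cap S\subseteq\fn^i$. Set $b_{i+1}:=L$.

Regard $\fn^i\subseteq S$ as an $S$-submodule of $S[z]$, and form the $S$-module
\[
E:=S[z]/(\fN^L+\fn^i).
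\]
By the choice of $L$, the map $S/\fn^i\to E$ is injective. Let $M\subseteq E$ be the $R$-submodule generated by $1,z,\dots,z^{L-1}$, and $M_0\subseteq M$ the one generated by $1$. By the Artin--Rees lemma, there is $a\ge0$ with $\epsilon^aM\cap M_0\subseteq\epsilon^iM_0$. Set $a_i:=a$. Then
\[
\theta_i=\epsilon^{-a}t^b(1+\epsilon^az).
\]

Now let $r\in R$ satisfy $r\equiv\theta_is$ modulo $\fn^L$ for some $s\in S$. Then
\[
r\sum_{j=0}^{L-1}(-\epsilon^az)^j\equiv\epsilon^{-a}t^bs\pmod{\fN^L}.
\]
The right side lies in $\fn^i$, so the left side vanishes in $E$. Hence the class of $r$ lies in $\epsilon^aM\cap M_0\subseteq\epsilon^iM_0$. This means that $r\in\epsilon^iR+\fn^i$, which proves \eqref{eq-step}.
\end{proof}

\subsection{The dimension of the fibers}

Let $\Spf B$ be an affine open subscheme of $\Spf A$. A fiber of $\Spec B\to\Spec A$ over an open prime has at most one point, so we consider non-open primes.

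\begin{thm}\label{thm-cut}
Let $Q\subseteq B$ be a non-open prime ideal and $P:=Q\cap A$. Let $\fp$ be an escaping point of $\Spf B/Q$ and $h:=\hgt(\fp B/Q)$. Then there exists a chain of prime ideals
\[
Q=Q_0\subsetneq Q_1\subsetneq\cdots\subsetneq Q_{h-1}\subsetneq\fp B
\]
with $Q_j\cap A=P$ for every $j$.
\end{thm}

\begin{proof}
We use induction on $h$, the case $h=1$ being trivial. For $h\ge2$, it is enough to find a prime $Q_1$ over $P$ with $Q\subsetneq Q_1\subseteq\fp B$ and $\hgt(\fp B/Q_1)=h-1$.

Put $T:=B/Q$ and $\fq:=\fp B/Q$. Let $(S,\fn)$ be a quotient of $\widehat{T_\fq}$ by a minimal prime, with $\dim S=h$. By flatness, $A/P\subseteq T\subseteq S$. Take $0\ne t\in IT$, and $y\in\fq$ outside the minimal primes over $tT$. Then
\[
\dim S/(y,t)\le\dim T_\fq/(y,t)\le h-2 .
\]

Since $\fp$ is escaping, $\Spec T/\fq\to\Spec A/\fp$ is not surjective. So there is $u\in T$ whose class $\bar u\in T/\fq$ is not integral over $A/\fp$. In particular $u$ is a unit of $S$. Put $\epsilon:=u^{-1}$ and $A':=(A/P)[\epsilon]\subseteq S$. The element $\bar u^{-1}$ is not a unit of $A'/(\fn\cap A')=(A/\fp)[\bar u^{-1}]$. Hence some maximal ideal $\fm$ of $A'$ contains both $\epsilon$ and $\fn\cap A'$. Then $R:=A'_\fm$ is a subring of $S$, and Lemma \ref{lem-lacunary} gives
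\[
\theta=y+\sum_iu^{a_i}t^{b_i}\quad\text{with}\quad\theta S\cap R=(0).
\]
This series converges in $T$, because $t\in IT$. It is nonzero, because $(\theta,t)S=(y,t)S$.

Since $R$ is a domain, one of the finitely many minimal primes $\fQ$ over $\theta S$ has $\fQ\cap R=(0)$. As $S$ is catenary, $\dim S/\fQ=h-1$. Let $Q_1$ be the preimage of $\fQ$ in $B$. Then $Q\subsetneq Q_1\subseteq\fp B$ and $Q_1\cap A=P$. Finally $S/\fQ$ is a quotient of the completion of $(B/Q_1)_{\fp B}$. So $\hgt(\fp B/Q_1)\ge h-1$, and equality holds because $Q_1\ne Q$.
\end{proof}

The second assertion below is analogous to the description of the maximal ideals of certain generic formal fibers in \cite{HRW2}.

\begin{cor}\label{cor-fiber}
Let $P\subseteq A$ be a non-open prime ideal with $PB\ne B$, and let $\Phi$ be the fiber of $\Spec B\to\Spec A$ over $P$.
\begin{enumerate}
\item If no escaping point contains $P$, then $\Phi=\{PB\}$. Otherwise
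\[
\dim\Phi=\sup\{\hgt(\fp/P)-1\mid\fp\supseteq P\text{ is an escaping point}\}.
\]
\item A prime $Q\in\Phi$ is maximal in $\Phi$ if and only if $\hgt(\fp B/Q)=1$ for every escaping point $\fp$ of $\Spf B/Q$.
\end{enumerate}
\end{cor}

\begin{proof}
By going-down, the minimal primes over $PB$ belong to $\Phi$. For a point $\fp\supseteq P$ of $\Spf B$, we have $\hgt(\fp B/PB)=\hgt(\fp/P)$, since the two local rings have the same completion. So we may choose a minimal prime $Q\subseteq\fp B$ over $PB$ with $\hgt(\fp B/Q)=\hgt(\fp/P)$. Theorem \ref{thm-cut} now gives the inequality $\ge$ in (1). It also gives the ``only if'' part of (2).

By Lemma \ref{lem-no-escape}, every $Q'\in\Phi$ other than $PB$ is contained in $\fp B$ for some escaping point $\fp$. The inclusion is strict, since $Q'$ is not open. Applying this to the top member of a chain in $\Phi$ gives the remaining assertions.
\end{proof}

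\begin{cor}
Let $D$ be a Noetherian domain, $a\in D$ a nonzero nonunit and $n\ge1$. Then the generic fiber of
\[
D[[t_1,\dots,t_n]]\to D[1/a][[t_1,\dots,t_n]]
\]
has dimension $\dim D/aD+n-1$.
\end{cor}

\begin{proof}
The escaping points are the ideals $\fp+(t_1,\dots,t_n)$, where $\fp\subseteq D$ is a prime that does not contain $a$ but lies in a maximal ideal $\fm\ni a$. Such a point has height $\hgt\fp+n$. Fix $\fm$, of height $d$. Then $\dim D_\fm/aD_\fm=d-1$, and it remains to see that the largest value of $\hgt\fp$ is $d-1$.

Take a chain $(0)=\fp_0\subsetneq\cdots\subsetneq\fp_d=\fm$. Suppose that $0<j<d$ and $a\notin\fp_{j-1}$. Infinitely many primes of height one over $\fp_{j-1}$ lie strictly inside $\fp_{j+1}$, and only finitely many of them contain $a$. So we can replace $\fp_1,\dots,\fp_{d-1}$ in turn by primes not containing $a$.
\end{proof}

\section{Formal schemes without pathological subschemes}

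In this section, we prove the classification and give examples.

\subsection{The classification}

\begin{defn}
A prime ideal $P$ of an adic ring $A$ is \emph{essential} if $\Spf A/P$ is neither an ordinary scheme nor a single point.
\end{defn}

Since idempotents lift, $\Spf A/P$ is connected. So $P$ is essential if and only if $I\not\subseteq P$ and $\dim A/(P+I)>0$.

\begin{thm}\label{thm-classification}
For a locally Noetherian formal scheme $\cX$, the following are equivalent.
\begin{enumerate}
\item Every subscheme of $\cX$ is an open subscheme of a closed subscheme.
\item For every open subscheme $\cU\subseteq\cX$, every closed subscheme of $\cU$ is the intersection of $\cU$ with a closed subscheme of $\cX$.
\item For every affine open subscheme $\Spf A\subseteq\cX$ and every essential prime $P\subseteq A$,
\begin{enumerate}
\item[(a)] $\dim A/P=2$,
\item[(b)] for every $f\in A$, the ring $(A/P)_{\{f\}}$ is a domain or zero, and
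\item[(c)] $PA_P$ is a principal ideal.
\end{enumerate}
\item Conditions {\rm(a)--(c)} hold for the members of some affine open covering of $\cX$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications $2\Rightarrow1$ and $3\Rightarrow4$ are clear.

$1\Rightarrow3$: Intersecting closed subschemes of $\cX$ with an open or closed subscheme $\cX'$, we see that $\cX'$ inherits (1). So (1) holds for $\Spf A$ and for $\Spf\bar A$, where $\bar A:=A/P$. Fix $t\in I\setminus P$.

(a) By Theorem \ref{thm-explicit}, every non-closed point of $\Spf\bar A$ has height one. Since $P$ is essential, it follows that $\dim\bar A/I\bar A=1$ and $\dim\bar A\ge2$. As $\bar A$ need not be catenary, the opposite inequality requires an argument.

Let $\fm\subseteq\bar A$ be a maximal ideal of height $d$. Let $S$ be a $d$-dimensional quotient of $\widehat{\bar A_\fm}$ by a minimal prime. Then $\bar A\subseteq S$ and $\dim S/IS\le1$. If $\dim S/IS=0$, then $\bar A\to S/IS$ is surjective. Hence $\bar A=S$ and $\Spf\bar A$ is a point, which is excluded. So there is a prime $\fP$ minimal over $IS$ with $\dim S/\fP=1$. Its contraction $\fp\subsetneq\fm$ is a non-closed point of $\Spf\bar A$. Since $S$ is catenary, \cite[Th.\ 15.1]{M} gives
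\[
d-1=\hgt\fP\le\hgt\fp+\dim S_\fP/\fp S_\fP=1 .
\]

(b) Suppose that $B:=\bar A_{\{f\}}$ is nonzero. Let $Q$ be a minimal prime of $B$ and $J:=tQ$. Then $J\cap\bar A=(0)$. Every maximal ideal of $B$ contains $t$, hence $J$. So $J=(0)$ by Lemma \ref{lem-criterion}. By flatness, $t$ is a nonzerodivisor in $B$, and therefore $Q=(0)$.

(c) Suppose that $e_1,e_2\in P$ are linearly independent in $V:=PA_P/P^2A_P$. Take a non-closed point $\fp\supseteq P$, and $x\in A$ that is a nonzero nonunit modulo $\fp$. Put $B:=A_{\{x\}}$ and $\phi:=\sum_{n\ge1}x^{-n^2}t^n\in B$. By (b), the ideal $Q:=PB$ is prime. Consider
\[
J:=P^2B+(e_1-\phi e_2)B\subseteq Q .
\]
By flatness, $QB_Q/Q^2B_Q=V\otimes_{\kappa(P)}\kappa(Q)$. In this vector space, $J$ spans the line generated by $e_1-\phi e_2$. By Lemma \ref{lem-criterion}, this line is also spanned by $J\cap A\subseteq P$, so it contains a nonzero vector of $V$. Hence the image of $\phi$ in $\kappa(Q)$ belongs to $\kappa(P)$.

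Thus $b\phi=a$ in $B/Q$ for some $a,b\in\bar A$ with $b\ne0$. The same equation holds in $\widehat{\bar A_\fp}$. There $b$ is a nonzerodivisor and $b\widehat{\bar A_\fp}\cap\bar A_\fp=b\bar A_\fp$. So $\phi\in\bar A_\fp$, contrary to Lemma \ref{lem-irrational}.

$4\Rightarrow2$: Suppose first that $\cX=\Spf A$ and that $A$ satisfies (a)--(c).

We claim that every ideal $J$ of $B:=A_{\{f\}}$ is extended from $A$. Flat extension commutes with finite intersections, so we may assume that $J$ is primary. Put $Q:=\sqrt J$ and $P:=Q\cap A$.

If $P$ is not essential, then $B/P^nB=(A/P^n)_f$ for every $n$. Indeed this is clear if $P$ is open. If $\Spf A/P$ is a point, then $A/P^n$ is local and $f$ is a unit in it. Since $J\supseteq P^nB$ for some $n$, the claim follows in these cases.

Let $P$ be essential. By (a) and Corollary \ref{cor-fiber}, the fiber over $P$ has dimension zero. By (b), it contains $PB$. Hence $Q=PB$. By (c), the maximal ideal of $B_Q$ is principal, so $JB_Q=P^nB_Q$ for some $n\ge1$. Let $P^{(n)}:=P^nA_P\cap A$. By flatness, the associated primes of $B/P^{(n)}B$ are those of $B/PB$ \cite[Th.\ 23.2]{M}. So $P^{(n)}B$ is $Q$-primary, and it equals $J$. This proves the claim.

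We also note that $\Spf A/P$ is irreducible for every prime $P$. This is clear unless $P$ is essential. In that case a reducible $\Spf A/P$ would contain two disjoint nonempty distinguished open subsets. Their union is distinguished and disconnected, contrary to (b).

Now write $\cU=\bigcup_{i=1}^r\Spf B_i$ with $B_i=A_{\{f_i\}}$, and put $B_{ij}:=A_{\{f_if_j\}}$. A closed subscheme of $\cU$ is given by ideals $J_i\subseteq B_i$ with $J_iB_{ij}=J_jB_{ij}$. Put $K_i:=J_i\cap A$. By the claim, $K_iB_i=J_i$. We show that
\begin{equation}\label{eq-glue}
J_i\subseteq K_jB_i\quad\text{for all }i,j.
\end{equation}
Contracting a primary decomposition of $J_j$, we write $K_j$ as a finite intersection of primary ideals $\fa$, each of whose radicals $P$ satisfies $PB_j\ne B_j$. It suffices to show that $J_i\subseteq\fa B_i$ for each $\fa$. This is trivial if $PB_i=B_i$. Otherwise the irreducible space $\Spf A/P$ meets both $\Spf B_i$ and $\Spf B_j$, hence it meets $\Spf B_{ij}$. So there is a prime $Q\subseteq B_{ij}$ over $P$. The map $A_P\to(B_{ij})_Q$ is faithfully flat and $\fa$ is $P$-primary, so $\fa B_{ij}\cap A=\fa$. As $K_iB_{ij}=K_jB_{ij}\subseteq\fa B_{ij}$, we get $K_i\subseteq\fa$. This proves \eqref{eq-glue}.

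For $K:=\bigcap_jK_j$, we conclude that $KB_i=\bigcap_jK_jB_i=J_i$. Thus $\Spf A/K$ extends the given closed subscheme.

In the general case, Zorn's lemma gives a maximal extension of the given closed subscheme, defined on an open subscheme $\cV\supseteq\cU$. Let $\cW$ be a member of the covering. By the affine case, we can extend from $\cV\cap\cW$ to $\cW$, and then glue. Maximality gives $\cW\subseteq\cV$. Hence $\cV=\cX$.
\end{proof}

\subsection{Normal formal schemes and examples}

We say that $\cX$ is \emph{normal} if the ring of every affine open subscheme is normal. Regular formal schemes are normal.

\begin{cor}\label{cor-normal}
A connected normal formal scheme $\cX$ has no pathological subscheme if and only if it is an ordinary scheme, or a single point, or two-dimensional with irreducible underlying space.
\end{cor}

\begin{proof}
In the first two cases there are no essential primes, so we exclude them. The ring $A$ of a connected affine open subscheme is a domain. If $I\ne(0)$, then by flatness no nonempty open subscheme of $\Spf A$ is an ordinary scheme. Since $\cX$ is connected, it follows that $I\ne(0)$ for every such $A$.

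Suppose that $\cX$ is irreducible and two-dimensional. An essential prime $P\subseteq A$ begins a chain of primes of length two, so $P=(0)$ and $\dim A=2$. Condition (c) is trivial. Condition (b) holds because $A_{\{f\}}$ is normal with connected spectrum.

Conversely, suppose that there is no pathological subscheme. By the theorem and its proof, each $\Spf A$ is either a point, or irreducible of dimension two. Being connected and locally irreducible, $\cX$ is irreducible. If some $\Spf A$ is a point, it is the generic point, and so it lies in a member of the second kind. Hence $\dim\cX=2$.
\end{proof}

\begin{expl}
None of (a), (b), (c) follows from the other two. Let $k$ be a field.
\begin{enumerate}
\item The ring $k[x][[y,t]]$, with the $(y,t)$-adic topology, violates only (a). Its essential primes are $(0)$ and height-one primes $P\subseteq(y,t)$. For instance, (b) and (c) hold at $P=(0)$, while $\dim A=3$.
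\item Let $A:=k[x][[t]][y]/(y^2-xty+t^3)$ with the $t$-adic topology. Substituting $y=tu$ gives the equation $u^2-xu+t=0$. It has no root in the normal domain $k[x][[t]]$, since a root would give $t\in(x,t)^2$. It has two roots in $k[x^\pm][[t]]$ by Hensel's lemma. So $A$ is a two-dimensional domain, while $A_{\{x\}}$ is not a domain. Here the only essential prime is $(0)$, and only (b) fails.
\item The ring $k[x][[t]][e_1,e_2]/(e_1,e_2)^2$, with the $t$-adic topology, has the single essential prime $(e_1,e_2)$, and only (c) fails.
\end{enumerate}
In (1) the independence is asserted at the prime $P=(0)$. The formal schemes in (2) and (3) are two-dimensional, have the affine line as underlying space, and have pathological subschemes. On the other hand, $\Spf k[x][[t]][e]/(e^n)$ has none.
\end{expl}

\section{Families of leaves and first integrals}

In this section, we decide when the subschemes considered in \cite[\S 3]{Y1} are pathological, for foliations with finitely many separatrices.

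Let $\cF$ be a foliation of codimension one on a smooth complex variety $X$, generated near a point $o$ by a one-form $\omega$. A \emph{formal separatrix} at $o$ is an irreducible element $g\in\hat\cO_{X,o}$, up to units, that divides $\omega\wedge dg$. By the Leibniz rule, if a nonzero $g$ divides $\omega\wedge dg$, then each irreducible factor of $g$ is a formal separatrix. A \emph{formal first integral} is an element $h\in\hat\cO_{X,o}$ with $\omega\wedge dh=0$.

Let $C\subseteq X$ be a smooth irreducible curve meeting the singular locus of $\cF$ exactly at $o$. Let $\cX$ be the completion of $C\times X$ along the diagonal copy of $C$. By Miyaoka's theorem \cite[Cor.\ 6.4]{Mi}, the formal leaves through the points of $C\setminus\{o\}$ form a closed subscheme $\cL$ of $\cX\setminus\{o\}$. Yasuda showed that if its pseudo-closure is Noetherian, equivalently a closed subscheme of $\cX$, then there is a formal separatrix at $o$ \cite[Prop.\ 3.3, Th.\ 3.4]{Y1}.

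\begin{thm}\label{thm-foliation}
Suppose that $\cF$ has only finitely many formal separatrices at $o$, and that none of them vanishes on $C$. Then $\cL$ is an open subscheme of a closed subscheme of $\cX$ if and only if $\cF$ has a nonconstant formal first integral at $o$.
\end{thm}

\begin{proof}
The question is local at $o$. So we assume that $X$ is affine with \'etale coordinates $x=(x_1,\dots,x_n)$ vanishing at $o$, and that $w\in\cO(C)$ generates the ideal of $o$. Put $c:=x|_C$ and $\xi:=x-c$. Then $\cX=\Spf A$ with $A=\cO(C)[[\xi]]$, and $\cL$ is defined by a nonzero proper ideal $J\subseteq A_{\{w\}}$. Put $L:=\CC((w))$ and
\[
\hat A:=\CC[[w,x]]=\CC[[w,\xi]]\subseteq L[[\xi]].
\]
The ring $L[[\xi]]$ is the completion of $\hat A_{(\xi)}$. Let $d$ be the differential with $w$ held constant. Then $JL[[\xi]]=(\ell)$, where $\ell\in(\xi)\setminus(\xi)^2$ divides $\omega\wedge d\ell$. By the formal Frobenius theorem, these conditions determine the ideal $(\ell)$.

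Suppose that $\cL$ is not pathological. By Lemma \ref{lem-criterion}, $J\cap A\ne(0)$. So the prime $(\ell)\cap\hat A$ is nonzero, and it has height one by going-down. Let $F$ be a generator. The coefficients of $\omega\wedge dF$ lie in $(\ell)\cap\hat A$, hence $F$ divides $\omega\wedge dF$ in $\hat A$. We regard $F$ as a series in $w$ and $x$.

If $F(w,0)\ne0$, we may take $F$ to be a Weierstrass polynomial $w^e+\sum_{j<e}a_j(x)w^j$, with $a_j(0)=0$. Then $\omega\wedge dF$ has degree less than $e$ in $w$, so it vanishes. Thus every $a_j$ is a formal first integral. Some $a_j$ is nonzero, because $w$ is a unit of $L[[\xi]]$.

It remains to exclude the case $F(w,0)=0$. Regard $F$ as an element of $L[[x]]$, of order $N\ge1$. Let $g\in\CC[[x]]$ be the product of the formal separatrices, with $g=1$ if there are none. We claim that $F$ divides $g^N$ in $L[[x]]$. If not, then $g^N\notin(F)+(x)^M$ for some $M$. This says that a finite linear system over $L$ has no solution, that is, its augmented matrix has larger rank than its coefficient matrix. Let $R\subseteq L$ be the $\CC$-algebra generated by
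\begin{itemize}
\item the coefficients of $F$ and of $(\omega\wedge dF)/F$,
\item the inverse of a nonzero coefficient of $F$ in degree $N$, and
\item the inverse of a largest nonzero minor of the augmented matrix.
\end{itemize}
As $R$ has countable dimension over $\CC$, there is a $\CC$-algebra map $\sigma:R\to\CC$. The series $\sigma(F)$ has order $N$ and divides $\omega\wedge d\sigma(F)$. So it is a unit times a product of at most $N$ formal separatrices, and it divides $g^N$. But the specialized linear system still has no solution. This contradiction proves the claim.

Now $L[[x]]$ is faithfully flat over $\hat A_{(x)}$, and $F$ is a prime element of $\hat A$ lying in $(x)$. Hence $F$ divides $g$ in $\hat A$. Since $F\in(\xi)$, we get $g(c(w))=0$, contrary to the hypothesis on $C$.

Conversely, let $h$ be a nonconstant formal first integral with $h(0)=0$. Its irreducible factors are formal separatrices, so $h(c(w))\ne0$, and $h(c(w))$ has nonzero derivative. Therefore $F:=h(x)-h(c(w))\in\hat A$ lies in $(\xi)\setminus(\xi)^2$, and $\omega\wedge dF=0$. It follows that $FL[[\xi]]=(\ell)$.

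A submodule of a finite $\cO(C)$-module is the same as a pair of submodules, over $\CC[[w]]$ and over $\cO(C)[1/w]$, that agree over $L$ \cite[Tag 05E5]{St}. So the images of $F\hat A$ and $J$ modulo $(\xi)^M$ come from a unique ideal $K_M\subseteq A/(\xi)^M$. By uniqueness, $K_{M+1}$ maps onto $K_M$. The ideal $K:=\varprojlim K_M$ of $A$ satisfies $KA_{\{w\}}=J$. Hence $\cL$ is open in $\Spf A/K$.
\end{proof}

\begin{expl}
Let $X=\CC^2$, let $C$ be the line $x_1=x_2$, and let $\omega=x_1\,dx_2-\lambda x_2\,dx_1$ with $\lambda\in\CC\setminus\mathbb Q$. The vector field $x_1\partial_1+\lambda x_2\partial_2$ is tangent to $\cF$ and acts on the monomials with distinct eigenvalues. So the formal separatrices are $x_1$ and $x_2$, and every formal first integral is constant. Hence $\cL$ is a pathological subscheme of $\Spf\CC[w][[\xi_1,\xi_2]]$, and its pseudo-closure is not Noetherian. This ambient dimension is one less than in \cite[Cor.\ 3.6]{Y1}. By Corollary \ref{cor-normal}, it is the least possible for an irreducible regular formal scheme.
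\end{expl}

\end{document}
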